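\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Fwd}{\mathsf{Fwd}}
\newcommand{\Bwd}{\mathsf{Bwd}}
\newcommand{\Filter}{\mathsf{Filter}}
\newcommand{\Record}{\mathsf{Record}}
\newcommand{\Path}{\mathsf{Path}}

\begin{document}

\title{Exact Online Posterior Simulation in State-Space Models\\ at Constant Cost per Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bfseries Abstract.}
When a state-space model has an unknown parameter, Bayesian inference rests on the joint posterior distribution of the parameter and the hidden trajectory. Standard Monte Carlo methods approximate this distribution, and their cost per observation grows with time if the error is to stay bounded. We show that, in strongly mixing models, both the error and the growth can be removed. We construct an online algorithm which holds, after every observation, an exact draw from the joint posterior of the parameter and the entire trajectory. The algorithm evaluates the model densities pointwise and computes no integrals. For every observation sequence, it is exact and has polynomial expected cost. If the data come from a uniformly ergodic system and the log-likelihood rate has a unique non-degenerate maximum, the first $n$ observations are processed in $O(n)$ expected operations in total. Without a condition of this kind, order $n^2$ operations can be necessary. We also obtain a recursive estimator which converges to the global maximum of the log-likelihood rate at the rate $n^{-1/2}$.

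\medskip
{\bfseries Keywords.}
State-Space Models, Optimal Filter, Online Parameter Estimation, Perfect Simulation, Coupling from the Past, Computational Complexity.

\medskip
{\bfseries AMS Subject Classification.}
Primary 65C05; Secondary 62M20, 62F15, 93E11.
\end{quote}

\section{Introduction}

A state-space model describes a time series as a sequence of noisy measurements of a hidden Markov chain. The model usually contains an unknown static parameter. For long data streams, this parameter should be learned as the observations arrive, with a bounded amount of work per observation. The obstacle is that the optimal filter, and hence the likelihood, cannot be computed exactly.

One approach is recursive maximum likelihood. Its analysis relies on the stability of the filter derivatives and on the smoothness of the log-likelihood rate, which Tadi\'c and Doucet established to all orders in \cite{td1}. Once the filter is replaced by a particle approximation, the gradient estimates become biased. The iterates are then known to approach only a neighborhood of the stationary points of the log-likelihood rate \cite{td2}.

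The Bayesian approach asks for more, namely for the joint posterior of the parameter $\theta$ and the states $x_{0:n}$. Particle Markov chain Monte Carlo \cite{adh} and SMC$^2$ \cite{cjp} approximate it at a total cost of order $n^2$ (see also \cite{jacob}). The survey \cite{kantas} describes online Bayesian inference as an open problem. Chopin, Jacob and Papaspiliopoulos \cite[Section 1.3]{cjp} suggest that constant Monte Carlo error at constant cost, for the parameter and all the states together, ``may well be an unattainable goal''.

We prove that this goal can be attained in strongly mixing models, and that no approximation is needed. Our algorithm holds at every time $n$ a random vector $(\theta_n,x^n_{0:n})$ whose distribution is \emph{exactly} the posterior given the first $n$ observations. Under the usual ergodicity and identifiability conditions, the expected cost of producing the whole sequence of draws up to time $n$ is $O(n)$. The model may be misspecified, the likelihood may have local maxima, and no regularity in the state variable is required. Independent copies of the algorithm form a particle system whose particles are independent posterior draws at all times. As far as we know, exact simulation from this posterior in linear time is new even for a single value of $n$.

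The construction has three steps. First, the optimal filter is sampled exactly, at bounded expected cost, by a subcritical branching recursion. Second, the execution record of this sampler is treated as a latent variable. This rewrites the likelihood as that of a model whose latent variables are independent over time and have explicit densities. Third, the records are used to build random Metropolis--Hastings maps of the parameter space. We show that the event that such a map is constant can be certified online at bounded cost per observation, although the likelihood is never evaluated. Coupling from the past then gives exact draws.

The result concerns complexity in $n$. The constants grow rapidly with the dimension of $\theta$ and as mixing deteriorates, and we make no claim about practical speed. The cost is bounded in expectation and amortized over time. Memory is linear in $n$, as it must be when a trajectory is stored.

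Section \ref{s:main} contains the algorithm and the main results. Section \ref{s:est} applies them to recursive estimation, and Section \ref{s:ex} gives an example. The proofs occupy Sections \ref{s:filter} -- \ref{s:last}.

\section{Main Results}\label{s:main}

\subsection{State-Space Models and Posterior Distribution}

Let ${\cal X}$ and ${\cal Y}$ be standard Borel spaces, and let $\Theta=[0,1]^d$. For $\theta\in\Theta$, the hidden chain has initial distribution $\lambda$ and transition density $p_\theta(x'|x)$ with respect to a measure $\mu$ on ${\cal X}$. An observation made in state $x$ has density $q_\theta(y|x)$. The prior density of $\theta$ is $\varpi(\theta)$. All these functions are jointly measurable. For a sequence $\boldsymbol y=\{y_k\}_{k\ge1}$ in ${\cal Y}$, the posterior at time $n$ is
\begin{align*}
\Pi_n(d\theta,dx_{0:n})\propto\varpi(\theta)\,d\theta\,\lambda(dx_0)\prod_{k=1}^n q_\theta(y_k|x_k)\,p_\theta(x_k|x_{k-1})\,\mu(dx_k).
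\end{align*}
Its $\theta$-marginal is written $\Pi_n(d\theta)$. The conditional distribution of $x_n$ given $\theta$ is the optimal filter $\pi_{\theta,n}$, with $\pi_{\theta,0}=\lambda$. We write $|\cdot|$ for the Euclidean norm and the operator norms it induces, and $|\cdot|_\infty$ for the maximum norm.

\begin{assumption}\label{a1}
There are a number $\varepsilon\in(0,1/4]$, a function $\gamma:{\cal Y}\to(0,\infty)$, a probability kernel $\nu(dx|y)$ and a measurable function $w_\theta(y,x'|x)$ such that
\begin{align*}
q_\theta(y|x')\,p_\theta(x'|x)\,\mu(dx')=\gamma(y)\,w_\theta(y,x'|x)\,\nu(dx'|y),
\qquad 2\varepsilon\le w_\theta(y,x'|x)\le\tfrac12
\end{align*}
for all values of the arguments.
\end{assumption}

\begin{assumption}\label{a2}
The function $w_\theta(y,x'|x)$ is three times continuously differentiable in $\theta$. Its derivatives of orders one to three are bounded by a number $K_0\ge1$, and $K_0^{-1}\le\varpi\le K_0$.
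\end{assumption}

Assumption \ref{a1} is a strong mixing condition. It holds, with $\nu$ proportional to $\mu$, whenever $p_\theta$ and $q_\theta$ are bounded above and away from zero, which is the setting of \cite{td2}. It also holds when only $p_\theta$ has such bounds and the observation density is positive, bounded in $x$ and free of $\theta$. The conditions of \cite{td1} are weaker, since they let the dominating measure depend on $\theta$ and the scores be unbounded in $y$.

We put $\nu_0=\lambda$, $\nu_k=\nu(\cdot|y_k)$ and
\begin{align}\label{e:h}
h_k(\theta)=\log\iint w_\theta(y_k,x'|x)\,\nu_k(dx')\,\pi_{\theta,k-1}(dx),
\qquad \ell_n(\theta)=\sum_{k=1}^n h_k(\theta).
\end{align}
Up to a term free of $\theta$, $\ell_n$ is the log-likelihood. Thus $\Pi_n(d\theta)\propto\varpi(\theta)e^{\ell_n(\theta)}d\theta$.

Each of the following counts as one operation: an arithmetic operation, comparison or elementary function of real numbers; a memory access; a draw from the uniform distribution, from $\lambda$ or from $\nu(\cdot|y)$; an evaluation of $\varpi$, $w_\theta$, $\nabla_\theta w_\theta$ or $\nabla^2_\theta w_\theta$ at one point. The algorithm knows $\varepsilon$ and $K_0$, and has no other information about the model.

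\subsection{Exact Simulation of Optimal Filter}\label{ss:filter}

The parameter $\theta$ is fixed in this subsection. Define
\begin{align*}
v_\theta=\frac{w_\theta-\varepsilon}{1-\varepsilon}\in[\varepsilon,\tfrac12],
\qquad L=\Big\lceil\frac2\varepsilon\log\frac2\varepsilon\Big\rceil .
\end{align*}
Let $K\ge K_0$ be a number, computed from $\varepsilon$ and $K_0$, which bounds the $\theta$-derivatives of orders one to three of $v_\theta$, $\log v_\theta$ and $\log(1-v_\theta)$. Every call below uses its own independent random numbers.

\begin{description}
\item[$\Test(t,x,x')$.] With probability $\varepsilon$, the test is \emph{free} and passes. Otherwise, draw $U$ uniformly from $[0,1]$ and pass if $U\le v_\theta(y_t,x'|x)$. The overall probability of passing is $w_\theta(y_t,x'|x)$.

\item[$\Fwd(s,t)$, $0\le s\le t$.] If $t=s$, return a draw from $\nu_s$. Otherwise, repeatedly draw $x$ by $\Fwd(s,t-1)$ and $x'$ from $\nu_t$, until $\Test(t,x,x')$ passes. Return $x'$.

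\item[$\Bwd(s,t,x')$, $0\le s<t$.] Repeatedly draw $x$ by $\Fwd(s,t-1)$, until $\Test(t,x,x')$ passes. Return $x$.

\item[$\Filter(t)$.] If $t\le L$, return $\Fwd(0,t)$. Otherwise, put $s=t-L$. A \emph{round} consists of the steps
\begin{align*}
x_t\leftarrow\Fwd(s,t),\qquad x_{u-1}\leftarrow\Bwd(s,u,x_u)\ \ (u=t,\dots,s+1),\qquad x_{s-1}\leftarrow\Filter(s-1),
\end{align*}
followed by the \emph{final test} $\Test(s,x_{s-1},x_s)$. Before executing anything, decide for rounds $1,2,\dots$ whether the final test is free, and whether the first test in the loop of each of the $L$ calls to $\Bwd$ is free. Stop at the first round $J$ whose final test is free. A round is \emph{cut} if at least one of its $L$ first tests is free. If rounds $1,\dots,J$ are all cut, execute none of them and return $\Fwd(s,t)$. Otherwise, execute the rounds, keeping the decisions already made, until a final test passes. Return $x_t$ from that round.
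\end{description}

\paragraph{Seeds.}
No loop runs beyond its first free test. Hence all the randomness that a procedure may need, for any $\theta$, can be generated in advance. Unroll each loop up to its first free test, and expand the calls it contains in the same way. This gives a finite tree of calls, draws and tests (marked as free or not), which we call the \emph{skeleton}. Its distribution depends on neither $\theta$ nor $\boldsymbol y$. Attach to each draw a state sampled from the appropriate $\nu_t$, and to each non-free test a uniform variable. The result is a \emph{seed} $\xi$, and $T(\xi)\ge1$ is the number of nodes of its skeleton. Given the seed, the procedure is a deterministic function of $\theta$, which enters only through the comparisons $U\le v_\theta$. Generating the seed and running the procedure take $O(T(\xi))$ operations.

\paragraph{Records.}
A \emph{trial} at time $k\ge1$ draws $x$ by $\Filter(k-1)$ and $x'$ from $\nu_k$, and succeeds if $\Test(k,x,x')$ passes. The \emph{record} $\omega$ of a trial consists of its skeleton, the attached states, and the outcomes of the non-free tests actually performed. The uniform variables are not part of the record. The record determines the arguments of the performed tests, so we can define, for every $\vartheta\in\Theta$,
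\begin{align*}
\Lambda(\vartheta,\omega)=\sum_{\text{passed}}\log v_\vartheta+\sum_{\text{failed}}\log(1-v_\vartheta).
\end{align*}
The sums run over the performed non-free tests, with $v_\vartheta$ evaluated at their arguments.

The procedure $\Record(k)$ repeats trials at time $k$ until one succeeds, and returns the record of that trial. Its output for parameter $\theta$ and seed $\xi$ is denoted by $\omega(\theta,\xi)$. We also set
\begin{align*}
g(\theta,\xi)=\nabla\Lambda(\theta,\omega(\theta,\xi)),
\qquad
\rho(\theta,\xi)=\min\big\{1,\;K^{-1}\min|U-v_\theta|\big\}.
\end{align*}
Derivatives of $\Lambda$ are always taken in the first argument, with the record held fixed. The inner minimum is over all non-free tests performed in the run at $\theta$, including those in failed trials.

\paragraph{Trajectories.}
The online procedure $\Path(\theta)$ maintains an array $x_{0:n}$. At time $t$, it generates and stores independent outputs of $\Filter(t-1)$, each with the randomness for one test, up to the first free test. Let $\Gamma_t(x')$ be the first of these states $x$ for which $\Test(t,x,x')$ passes. At time $n$, the procedure draws $x_n$ by a new call to $\Filter(n)$ and sets $x_{t-1}=\Gamma_t(x_t)$ for $t=n,n-1,\dots,1$. If the first test of $\Gamma_t$ is free, then $\Gamma_t$ is constant. The backward pass therefore stops on meeting such a $t<n$, because the remaining entries would not change.

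\subsection{Exact Simulation of Posterior Distribution}\label{ss:alg}

Time is divided into \emph{epochs} $m\le n<2m$, where $m=1,2,4,\dots$. Each epoch uses new random numbers. Let $\theta^\circ$ be the parameter output at time $m-1$ (any fixed point of $\Theta$ if $m=1$). Let $Q$ be the Cauchy density on $\mathbb R^d$ given by
\begin{align*}
Q(\theta)\propto\big(1+m|\theta-\theta^\circ|^2\big)^{-(d+1)/2}.
\end{align*}

\paragraph{Random maps.}
Given $\theta^\circ$, the epoch has independent random maps numbered $N=1,2,\dots$. Map $N$ is built from the following independent variables: a proposal $\zeta=\zeta_N$ with density $Q$, a uniform variable $U_N$, and seeds $\xi_{k,j}$ for $\Record(k)$, where $1\le k<2m$ and $1\le j\le N$. The seeds $\xi_{k,j}$ are needed only after $y_k$ has arrived. If $\zeta\notin\Theta$, the map is the identity. Otherwise, for $\theta\in\Theta$, put $\theta^j=\zeta+(j/N)(\theta-\zeta)$ and
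\begin{align}\label{e:F}
F_{N,n}(\theta)=\sum_{k=1}^n\sum_{j=1}^N\Big(\Lambda\big(\theta^{j-1},\omega(\theta^j,\xi_{k,j})\big)-\Lambda\big(\theta^j,\omega(\theta^j,\xi_{k,j})\big)\Big).
\end{align}
At time $n$, the map is
\begin{align}\label{e:Phi}
\Phi_{N,n}(\theta)=
\begin{cases}
\zeta&\text{if }\ U_N\le e^{F_{N,n}(\theta)}\,\dfrac{\varpi(\zeta)Q(\theta)}{\varpi(\theta)Q(\zeta)},\\[1ex]
\theta&\text{otherwise.}
\end{cases}
\end{align}

\paragraph{Certificates.}
We need a computable condition which guarantees that $\Phi_{N,n}$ is constant. Fix $N$ and suppose $\zeta\in\Theta$. Let $i_*=\lfloor\frac12\log_2m\rfloor$. Consider the regions
\begin{align*}
\{2^{-i-1}\le|\theta-\zeta|_\infty\le2^{-i}\}\quad(0\le i<i_*),
\qquad
\{|\theta-\zeta|_\infty\le2^{-i}\}\quad(i=i_*).
\end{align*}
Tile region $i$ by at most $(4N)^d$ closed cubes of side $2^{-i}/(2N)$. The non-empty intersections of these cubes with $\Theta$ are the \emph{cells}. For a cell $D$ in region $i$, let $\theta_D$ be its center and $r_D=2^{-i}\sqrt d$. The cells cover $\Theta$, and every $\theta\in D$ satisfies
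\begin{align}\label{e:cell}
|\theta-\theta_D|\le\frac{r_D}N,\qquad
\max\{|\theta-\zeta|,m^{-1/2}\}\le r_D\le2\sqrt d\,\big(|\theta-\zeta|+m^{-1/2}\big).
\end{align}
A cell $D$ is \emph{quiet} for the seed $\xi=\xi_{k,j}$ if $r_D<\min\{\rho(\zeta,\xi),1/N\}$. Define
\begin{align*}
g_D(\xi)&=g(\zeta,\xi)+\nabla^2\Lambda(\zeta,\omega(\zeta,\xi))(\theta_D^j-\zeta), & e_D(\xi)&=0 &&\text{if $D$ is quiet},\\
g_D(\xi)&=g(\theta_D^j,\xi), & e_D(\xi)&=2KT(\xi)\,1\{\rho(\theta_D^j,\xi)\le r_D/N\} &&\text{otherwise}.
\end{align*}
With all sums taken over $k\le n$ and $j\le N$, let
\begin{align*}
G_{n,D}=\frac1N\sum g_D(\xi_{k,j}),\qquad R_{n,D}=\frac1N\sum e_D(\xi_{k,j}),\qquad S_n=\frac1N\sum T(\xi_{k,j}),
\end{align*}
and
\begin{align}\label{e:b}
b_n=\min_D\Big\{&\min_{\theta\in D}(\zeta-\theta)\cdot G_{n,D}-r_DR_{n,D}-\frac{3KS_nr_D^2}N-\frac{\sqrt m\,r_D}N\nonumber\\
&-(d+1)\log(1+\sqrt m\,r_D)\Big\}-2\log K.
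\end{align}
The number $b_n$ is computed only at \emph{checkpoints}. Time $m$ is a checkpoint. After a checkpoint $n'$, the next one is the first time $n$ with $K(S_n-S_{n'})>\sqrt m/N$. Map $N$ is \emph{certified at time $n$} if $\zeta_N\in\Theta$ and $\log U_N\le b_{n'}$, where $n'$ is its latest checkpoint not exceeding $n$. By Lemma \ref{l:sound} below, $\Phi_{N,n}$ is then constant.

\paragraph{Output.}
Let $I_n$ be the smallest number of a map certified at time $n$. The parameter output at time $n$ is
\begin{align*}
\theta_n=\Phi_{1,n}\circ\cdots\circ\Phi_{I_n,n}(\zeta_{I_n}).
\end{align*}
It is one of the proposals $\zeta_1,\dots,\zeta_{I_n}$. Each proposal $\zeta_N\in\Theta$ is accompanied by a run of $\Path(\zeta_N)$ with independent random numbers. The output trajectory $x^n_{0:n}$ is the array belonging to the selected proposal, and is returned by reference.

A map is created only when none of the earlier maps of the epoch is certified. It then processes the stored observations, and is updated online until the epoch ends. For existing maps $N<N'$ with proposals in $\Theta$, the algorithm also updates the sums $F_{N,n}(\zeta_{N'})$. These sums suffice to evaluate $\theta_n$.

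\subsection{Exactness and Complexity Results}

The first two theorems place no condition on the observations.

\begin{theorem}[Exactness]\label{t1}
Suppose that Assumptions \ref{a1} and \ref{a2} are satisfied. For every sequence $\boldsymbol y$ and every $n\ge1$, the algorithm completes step $n$ almost surely, and $(\theta_n,x^n_{0:n})$ has distribution $\Pi_n$.
\end{theorem}

\begin{theorem}[Cost for Given Observations]\label{t2}
Suppose that Assumptions \ref{a1} and \ref{a2} are satisfied. Let $\kappa\in(0,1]$, $\theta_*\in\Theta$ and $l\in C^1(\Theta)$ be such that
\begin{align}\label{e:l}
l(\theta)\le l(\theta_*)-\kappa|\theta-\theta_*|^2,\qquad|\nabla l(\theta)|\le\kappa^{-1}|\theta-\theta_*|
\end{align}
on $\Theta$. For any sequence $\boldsymbol y$, put
\begin{align*}
Z_m=1+m^{-1/2}\max_{n<2m}\,\max_{\theta\in\Theta}|\nabla\ell_n(\theta)-n\nabla l(\theta)|.
\end{align*}
Then the expected number of operations in the epoch $m\le n<2m$ is at most $CmZ_m^{8d(d+5)}$, where $C$ depends only on $d$, $\varepsilon$, $K_0$, $\kappa$. In particular, the expected cost of the first $n$ steps is bounded by a polynomial in $n$, uniformly in $\boldsymbol y$.
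\end{theorem}

Both theorems are proved in Section \ref{s:proof}. The algorithm does not use $l$, $\theta_*$ or $\kappa$, so the bound holds for the most favorable choice of them. For random observations, the natural choice of $l$ is the log-likelihood rate.

\begin{assumption}\label{a3}
The observations are those of a time-homogeneous state-space model $\{(X_n,Y_n)\}_{n\ge0}$, which need not belong to the parametric family. The transition kernel $P$ of $\{X_n\}_{n\ge0}$ satisfies $|P^n(x,B)-\bar\pi(B)|\le K_1\delta^n$ for all $x$, $B$, $n$, where $\bar\pi$ is a probability measure, $K_1<\infty$ and $\delta\in(0,1)$.
\end{assumption}

Under Assumptions \ref{a1} -- \ref{a3}, the limit $l(\theta)=\lim_nE\ell_n(\theta)/n$ exists and belongs to $C^3(\Theta)$. This is essentially \cite[Theorem 3.1]{td1}, and Lemma \ref{l:mom} proves it in our setting.

\begin{assumption}\label{a4}
The function $l$ has a unique global maximizer $\theta_*$. This point lies in the interior of $\Theta$, and $H=-\nabla^2l(\theta_*)$ is positive definite.
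\end{assumption}

Assumption \ref{a3} is the condition on the true system used in \cite{td1} and \cite{td2}. Assumption \ref{a4} is the usual condition for estimation at the rate $n^{-1/2}$. It does not exclude other local maxima.

\begin{theorem}[Linear Cost]\label{t3}
Suppose that Assumptions \ref{a1} -- \ref{a4} are satisfied. There is a constant $C$ such that, for every $n\ge1$, the expected total number of operations used to produce the exact draws from $\Pi_1,\dots,\Pi_n$ is at most $Cn$. The expectation is over the observations and the random numbers of the algorithm.
\end{theorem}

A linear bound cannot follow from Assumptions \ref{a1} and \ref{a2} alone, whatever algorithm is used.

\begin{theorem}[Lower Bound]\label{t4}
Let $n\ge40$, $d=1$, $\varepsilon=1/12$ and $K_0=1$. Consider any algorithm which returns a draw from $\Pi_n(d\theta)$ for all observations and all models satisfying Assumptions \ref{a1} and \ref{a2} with these constants. For some such model and a constant observation sequence, the algorithm makes at least $n^2/3200$ evaluations of $w_\theta$ or its derivatives in expectation.
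\end{theorem}

Theorems \ref{t3} and \ref{t4} are proved in Sections \ref{s:erg} and \ref{s:last}.

We now place these results in the literature. The online Bayesian methods of \cite{cm} and \cite{djz} have bounded cost per step but are approximate. The time-uniform bounds of \cite{cm} require a stability assumption on the sequence of parameter posteriors. In the offline setting, \cite{ddp} and \cite{yad} improve on the quadratic cost of an iteration of particle Markov chain Monte Carlo, but they produce Markov chains rather than exact draws. Perfect simulation of the trajectory for a \emph{known} parameter is studied in \cite{acdr} and \cite{ldl}. For finite spin systems with known interactions, linear-time and dynamic perfect samplers are given in \cite{aj}, \cite{fgy} and \cite{fvy}. These samplers exploit locality, which an unknown parameter destroys, because it interacts with all the states.

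Several ingredients are borrowed. Coupling from the past is due to Propp and Wilson \cite{pw}. It is applied to independence samplers in \cite{ct} and \cite{mg}, where the target density can be evaluated and a bound on its ratio to the proposal is known. The intermediate points in (\ref{e:F}) follow the bridged acceptance ratios of \cite{mgm}, \cite{neal} and \cite{yad}. The history of a rejection sampler serves as a latent variable in \cite{rld}. The subcritical recursion in $\Filter$ is in the spirit of \cite{aj}, and backward simulation by rejection appears in \cite{dgmo}. What we add is the representation of the likelihood by independent records of bounded expected size, the certificate (\ref{e:b}), and the proof that a few maps serve a whole epoch.

\section{Recursive Estimation}\label{s:est}

Run $M\ge1$ copies of the algorithm on the same observations, with independent random numbers. Given the observations, their outputs at time $n$ are independent draws from $\Pi_n$. Hence, for any $f\in L^2(\Pi_n)$, the average of $f(\theta,x_{0:n})$ over the copies is unbiased and has variance $\mathrm{Var}_{\Pi_n}(f)/M$. There is no loss with time and no degeneracy of the early part of the trajectories.

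Let $\bar\theta_n$ be the average of the $M$ parameter outputs. Let $\hat\theta_n$ be a maximizer of $\ell_n$, that is, the exact offline maximum likelihood estimator.

\begin{theorem}\label{t5}
Suppose that Assumptions \ref{a1} -- \ref{a4} are satisfied, and fix $M\ge1$.

(i) For every $p\ge1$, $\sup_nn^{p/2}E|\bar\theta_n-\theta_*|^p<\infty$. Moreover, $\bar\theta_n\to\theta_*$ almost surely.

(ii) If $\varpi$ is continuous at $\theta_*$, then, for almost every observation sequence, the conditional distribution of $\sqrt n(\bar\theta_n-\hat\theta_n)$ converges to ${\cal N}(0,H^{-1}/M)$.
\end{theorem}

The proof is in Section \ref{s:erg}. The estimator costs $O(M)$ operations per observation on average. Unlike the particle gradient recursion analyzed in \cite{td2}, it has no asymptotic bias at a fixed computational budget, and it cannot be trapped at a local maximum. In return, it stores the observations.

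\section{Example}\label{s:ex}

Let ${\cal X}={\cal Y}=\mathbb R^{d_x}$, and consider the model
\begin{align}\label{e:ex}
X_n=A_\theta(X_{n-1})+B_\theta(X_{n-1})V_n,\qquad
Y_n=X_n+A'_\theta(X_n)+B'_\theta(X_n)V'_n.
\end{align}
Here $A_\theta$, $A'_\theta$ are vector-valued and $B_\theta$, $B'_\theta$ are matrix-valued measurable functions. The variables $V_n$, $V'_n$ are independent and have the Student density $t(z)\propto(1+|z|^2/\beta)^{-(\beta+d_x)/2}$, where $\beta\ge1$ is an integer.

\begin{assumption}\label{a5}
The functions $A_\theta$, $A'_\theta$, $B_\theta$, $B'_\theta$ are three times continuously differentiable in $\theta$. These functions, their $\theta$-derivatives up to order three, and the inverses of $B_\theta$ and $B'_\theta$ are bounded uniformly in $(\theta,x)$. The prior density is bounded above and away from zero.
\end{assumption}

\begin{corollary}\label{c1}
Under Assumption \ref{a5}, the conclusions of Theorems \ref{t1} and \ref{t2} apply to model (\ref{e:ex}), with the actual cost of sampling from $\nu(\cdot|y)$ included. If Assumptions \ref{a3} and \ref{a4} are also satisfied, so do those of Theorems \ref{t3} and \ref{t5}.
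\end{corollary}

The proof is in Section \ref{s:last}. The coefficients in (\ref{e:ex}) may be discontinuous in $x$, and no truncation is involved. The non-linear models of \cite[Section 4]{td1} with compact ${\cal X}$ and ${\cal Y}$ are covered as well when $p\ge3$ there, by the density bounds in \cite[Lemma 8.1]{td1}.

\section{Results Related to Filter Simulation}\label{s:filter}

Assumptions \ref{a1} and \ref{a2} are in force from here to the end of Section \ref{s:erg}. In this section and the next, $\boldsymbol y$ is fixed. The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on $d$, $\varepsilon$, $K_0$, $\kappa$ and the order of the moment under consideration. The $L^p$ norm of a random variable is $\|\cdot\|_p$.

\begin{proposition}\label{p:filter}
The output of $\Filter(t)$ has distribution $\pi_{\theta,t}$. For every $p\ge1$, the skeleton sizes of $\Filter(t)$, of a trial at time $k$ and of $\Record(k)$ have $L^p$ norms bounded by $C$, uniformly in $t$ and $k$.
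\end{proposition}

\begin{proof}
Let
\begin{align*}
P_{s,t}(dx_{s:t})\propto\nu_s(dx_s)\prod_{u=s+1}^tw_\theta(y_u,x_u|x_{u-1})\,\nu_u(dx_u),
\end{align*}
and let $\pi_{s,t}$ be the distribution of $x_t$ under this probability measure. By induction and the validity of rejection sampling, $\Fwd(s,t)$ samples $\pi_{s,t}$. Since $\pi_{0,t}=\pi_{\theta,t}$, the first claim holds for $t\le L$.

Let $t>L$ and $s=t-L$, and assume the claim for earlier times. The call $\Bwd(s,u,x')$ samples the distribution proportional to $\pi_{s,u-1}(dx)w_\theta(y_u,x'|x)$, which is the backward kernel of $P_{s,t}$. So a round generates $x_{s:t}$ from $P_{s,t}$ and accepts it with probability $\int w_\theta(y_s,x_s|x)\pi_{\theta,s-1}(dx)$. If the rounds were always executed, the accepted $x_t$ would therefore have distribution $\pi_{\theta,t}$.

Now condition on the decisions made in advance, and suppose that rounds $1,\dots,J$ are all cut. A call to $\Bwd$ whose first test is free ignores its input. Hence the values of $x_t$ in these rounds, which are independent with distribution $\pi_{s,t}$, are independent of the outcomes of the final tests. The accepted value then has distribution $\pi_{s,t}$. Replacing it by $\Fwd(s,t)$ does not change the distribution of the output, and the first claim follows.

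Every unrolled loop has a geometric length with parameter $\varepsilon$. So calls to $\Fwd$ and $\Bwd$ with $t-s\le L$ have skeleton sizes with bounded moments of all orders. For $t>L$, the skeleton size of $\Filter(t)$ has the form $T_t=A+\sum_{i=1}^BT^{(i)}$. Here the $T^{(i)}$ are independent copies of $T_{t-L-1}$, independent of $(A,B)$, and $A$, $B$ have moments of all orders. Moreover, $B=J$ if one of the first $J$ rounds is not cut, and $B=0$ otherwise. Thus
\begin{align*}
EB\le(1-\varepsilon)^LEJ^2\le\frac{\varepsilon^2}4\cdot\frac2{\varepsilon^2}=\frac12 .
\end{align*}
Fix $t_0$ and let $a_p=\max_{t\le t_0}ET_t^p$, which is finite. For integer $p$, expand $T_t^p$. The terms $(T^{(i)})^p$ contribute at most $a_p/2$ to its mean. All other terms involve only moments of the $T^{(i)}$ of order below $p$. By induction in $p$, we get $a_p\le a_p/2+C$ with $C$ independent of $t_0$. This proves the bound for $\Filter$ and for a trial. The skeleton of $\Record(k)$ consists of a geometric number of trials, so the bound holds for it as well.
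\end{proof}

\begin{proposition}\label{p:record}
Let $\xi$ be a seed for $\Record(k)$, let $T=T(\xi)$ and $\theta\in\Theta$.

(i) The record $\omega(\theta,\xi)$ has density $\exp(\Lambda(\theta,\omega)-h_k(\theta))$ with respect to a $\sigma$-finite measure $M_k$ which does not depend on $\theta$.

(ii) We have $\|h_k\|_{C^3}\le C$ and $Eg(\theta,\xi)=\nabla h_k(\theta)$.

(iii) The derivatives of orders one to three of $\Lambda(\cdot,\omega(\theta,\xi))$ are bounded by $KT$ on $\Theta$.

(iv) If $\vartheta\in\Theta$ and $|\vartheta-\theta|<\rho(\theta,\xi)$, then $\omega(\vartheta,\xi)=\omega(\theta,\xi)$. Moreover, $P(\rho(\theta,\xi)\le s\,|\,T)\le2KTs$ for all $s>0$.
\end{proposition}

\begin{proof}
Write the record of one trial as $\omega=(\sigma,o)$, where $\sigma$ is the skeleton with its states and $o$ is the string of outcomes. The distribution of $\sigma$ does not depend on $\theta$. Given $\sigma$, the outcomes obtained so far determine the next test and its arguments, and that test uses a new uniform variable. Hence each of the finitely many complete strings $o$ has conditional probability $e^{\Lambda(\theta,(\sigma,o))}$. Let $M_k$ be the product of the distribution of $\sigma$ and counting measure, restricted to successful records. By Proposition \ref{p:filter} and (\ref{e:h}), the probability of success is
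\begin{align}\label{e:rep}
e^{h_k(\theta)}=\int e^{\Lambda(\theta,\omega)}M_k(d\omega)=E\sum_{o\text{ successful}}e^{\Lambda(\theta,(\sigma,o))}.
\end{align}
The first successful trial is distributed as a trial conditioned on success, which gives (i).

Part (iii) holds because $\Lambda$ is a sum of at most $T$ terms. For the same reason, the derivatives up to order three of the sum in (\ref{e:rep}) are bounded by $C$ times the cube of the skeleton size. So (\ref{e:rep}) can be differentiated three times under the expectation. Since $e^{h_k}\in[2\varepsilon,1/2]$, this gives (ii).

If $|\vartheta-\theta|<\rho(\theta,\xi)$, then $|v_\vartheta-v_\theta|<|U-v_\theta|$ for every non-free test performed at $\theta$. By induction along the run, the runs at $\theta$ and $\vartheta$ coincide. Given the skeleton, at most $T$ tests are performed. For each of them, the conditional probability of $|U-v_\theta|\le Ks$ given the past of the run is at most $2Ks$. This proves (iv) for $s<1$, and the case $s\ge1$ is trivial.
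\end{proof}

\begin{proposition}\label{p:path}
At time $n$, the array of $\Path(\theta)$ has distribution $\Pi_n(dx_{0:n}|\theta)$. The cost of each update has $L^2$ norm at most $C$.
\end{proposition}

\begin{proof}
Under $\Pi_n(dx_{0:n}|\theta)$, the sequence $x_n,\dots,x_0$ is a Markov chain with initial distribution $\pi_{\theta,n}$. Its transition from $x_t=x'$ is proportional to $\pi_{\theta,t-1}(dx)w_\theta(y_t,x'|x)$, which is the distribution of $\Gamma_t(x')$. The maps $\Gamma_t$ and the draw $x_n$ are independent, so the first claim follows.

Let $J_t$ be the number of states stored for $\Gamma_t$. The $J_t$ are independent and geometric. By Proposition \ref{p:filter}, the cost of generating $\Gamma_n$ and $x_n$ is bounded in $L^2$. The backward pass costs at most $C\sum_{t\le n}J_t1\{J_u\ge2\text{ for }t<u<n\}$. The $L^2$ norm of this is at most $C\sum_{i\ge0}(1-\varepsilon)^{i/2}$.
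\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s:proof}

We fix an epoch $m\le n<2m$ and, until the two proofs which close this section, condition on $\theta^\circ$. All bounds hold for an arbitrary value of $\theta^\circ\in\Theta$.

\begin{lemma}\label{l:inv}
If $\vartheta$ has distribution $\Pi_n(d\theta)$ and is independent of map $N$, then $\Phi_{N,n}(\vartheta)$ has the same distribution.
\end{lemma}

\begin{proof}
Fix $\theta,\zeta\in\Theta$. For an array of records $\boldsymbol\omega=(\omega_{k,j})_{k\le n,\,j\le N}$, let
\begin{align*}
f_{\theta,\zeta}(\boldsymbol\omega)=\prod_{k,j}e^{\Lambda(\theta^j,\omega_{k,j})-h_k(\theta^j)},\qquad
\tilde f_{\theta,\zeta}(\boldsymbol\omega)=\prod_{k,j}e^{\Lambda(\theta^{j-1},\omega_{k,j})-h_k(\theta^{j-1})}.
\end{align*}
By Proposition \ref{p:record}(i), $f_{\theta,\zeta}$ is the density of the records in (\ref{e:F}) with respect to $\boldsymbol M=\bigotimes_{k,j}M_k$. Since $\theta^0=\zeta$ and $\theta^N=\theta$, the terms $h_k$ telescope in $j$, and
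\begin{align*}
e^{\ell_n(\theta)}f_{\theta,\zeta}\,e^{F_{N,n}(\theta)}=e^{\ell_n(\zeta)}\tilde f_{\theta,\zeta}.
\end{align*}
So the density of an accepted move from $\theta$ to $\zeta$, under $\Pi_n(d\theta)$, is proportional to
\begin{align*}
\int\min\Big\{\varpi(\theta)e^{\ell_n(\theta)}Q(\zeta)f_{\theta,\zeta},\ \varpi(\zeta)e^{\ell_n(\zeta)}Q(\theta)\tilde f_{\theta,\zeta}\Big\}\,d\boldsymbol M .
\end{align*}
The relabeling $j\mapsto N+1-j$ preserves $\boldsymbol M$. It turns $\tilde f_{\theta,\zeta}$ into $f_{\zeta,\theta}$, and $f_{\theta,\zeta}$ into $\tilde f_{\zeta,\theta}$. The integral is therefore symmetric in $(\theta,\zeta)$, which is detailed balance.
\end{proof}

\begin{lemma}\label{l:sound}
If map $N$ is certified at time $n$, then $\Phi_{N,n}(\theta)=\zeta_N$ for all $\theta\in\Theta$.
\end{lemma}

\begin{proof}
Let $\theta$ lie in a cell $D$, and let $\xi=\xi_{k,j}$, $T=T(\xi)$. We claim that
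\begin{align}\label{e:enc}
|g(\theta_D^j,\xi)-g_D(\xi)|\le\frac{KTr_D}N,\qquad
|g(\theta^j,\xi)-g(\theta_D^j,\xi)|\le\frac{KTr_D}N+e_D(\xi).
\end{align}
We use parts (iii) and (iv) of Proposition \ref{p:record}. By (\ref{e:cell}), the points $\theta^j$ and $\theta_D^j$ are within $r_D$ of $\zeta$ and within $r_D/N$ of each other.

If $D$ is quiet, the records at $\theta^j$, $\theta_D^j$ and $\zeta$ coincide. The first bound then follows from Taylor's formula and $r_D<1/N$, and the second from the bound on $\nabla^2\Lambda$. If $D$ is not quiet, the first difference is zero. When $\rho(\theta_D^j,\xi)>r_D/N$, the records at $\theta^j$ and $\theta_D^j$ coincide, and the second bound follows as before. In the remaining case, it follows from $|g|\le KT$. This proves (\ref{e:enc}).

Since $\theta^{j-1}-\theta^j=(\zeta-\theta)/N$, the $(k,j)$ term of (\ref{e:F}) is at least
\begin{align*}
\frac1N(\zeta-\theta)\cdot g(\theta^j,\xi)-\frac{KTr_D^2}{2N^2},
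\end{align*}
and its absolute value is at most $KTr_D/N$. Let $n'\le n$ be the latest checkpoint. Use the first estimate and (\ref{e:enc}) for $k\le n'$, and the second estimate for $n'<k\le n$. As $K(S_n-S_{n'})\le\sqrt m/N$, we obtain
\begin{align*}
F_{N,n}(\theta)\ge(\zeta-\theta)\cdot G_{n',D}-r_DR_{n',D}-\frac{3KS_{n'}r_D^2}N-\frac{\sqrt m\,r_D}N .
\end{align*}
Also, $\varpi(\zeta)/\varpi(\theta)\ge K^{-2}$ and $Q(\theta)/Q(\zeta)\ge(1+\sqrt m\,r_D)^{-(d+1)}$. Hence the logarithm of the threshold in (\ref{e:Phi}) is at least $b_{n'}\ge\log U_N$.
\end{proof}

The next lemma shows that the certificate is accurate simultaneously for all times in the epoch.

\begin{lemma}\label{l:acc}
Given $\zeta_N=\zeta\in\Theta$, there is an event ${\cal G}_N$, determined by the seeds of map $N$, which has probability at least $1-C/N$ and the following property. On ${\cal G}_N$, for every $n$ in the epoch, the latest checkpoint $n'\le n$ satisfies
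\begin{align*}
b_{n'}\ge\inf_{\theta\in\Theta}\Big\{\ell_n(\zeta)-\ell_n(\theta)-CN^{-1/4}m|\theta-\zeta|^2-(d+1)\log\big(1+\sqrt m\,|\theta-\zeta|\big)\Big\}-C.
\end{align*}
\end{lemma}

\begin{proof}
For a fixed cell $D$, each of $G_{n,D}$, $R_{n,D}$, $S_n$ is $N^{-1}$ times a sum of $nN$ independent terms bounded by $2KT(\xi_{k,j})$. Let $p=4d+4$. By Proposition \ref{p:filter} and the inequalities of Doob and Marcinkiewicz--Zygmund, the maximum over $n<2m$ of the deviation of such a quantity from its mean has $L^p$ norm at most $C\sqrt{m/N}$. Let ${\cal G}_N$ be the event that, for every $D$, the three maximal deviations are at most $mr_DN^{-1/4}$. There are at most $(4N)^d$ cells in each region, and $\sqrt m\,r_D\ge2^{i_*-i}$ in region $i$. Therefore
\begin{align*}
P({\cal G}_N^c\,|\,\zeta)\le C\sum_D\big(N^{1/4}\sqrt m\,r_D\big)^{-p}\le CN^{d-p/4}=C/N .
\end{align*}

Next we bound the means. Propositions \ref{p:filter} and \ref{p:record}(iv) give $ES_n\le Cm$ and $ER_{n,D}\le Cmr_D/N$. Proposition \ref{p:record}(ii) and the first part of (\ref{e:enc}) give
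\begin{align*}
\Big|EG_{n,D}-\frac1N\sum_{j=1}^N\nabla\ell_n(\theta_D^j)\Big|\le\frac{Cmr_D}N .
\end{align*}
Since $|\nabla^2\ell_n|\le Cm$, for every $\theta\in D$ this Riemann sum is within $Cmr_D/N$ of $\int_0^1\nabla\ell_n(\zeta+s(\theta-\zeta))\,ds$. The scalar product of the integral with $\zeta-\theta$ is $\ell_n(\zeta)-\ell_n(\theta)$. Note also that $\sqrt m\,r_D\le mr_D^2$. Substituting these estimates, at time $n'$, into (\ref{e:b}), we find on ${\cal G}_N$ that
\begin{align*}
b_{n'}\ge\min_D\,\min_{\theta\in D}\Big\{\ell_{n'}(\zeta)-\ell_{n'}(\theta)-CN^{-1/4}mr_D^2-(d+1)\log(1+\sqrt m\,r_D)\Big\}-C.
\end{align*}
Since $T\ge1$, we have $n-n'\le S_n-S_{n'}\le\sqrt m/N$. As $|\nabla h_k|\le C$, replacing $\ell_{n'}$ by $\ell_n$ changes the expression in braces by at most $C\sqrt m\,r_D/N\le Cmr_D^2/N$. The upper bound on $r_D$ in (\ref{e:cell}) completes the proof.
\end{proof}

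In the remainder of the section, $l$, $\theta_*$, $\kappa$ satisfy (\ref{e:l}), and $Z=Z_m$.

\begin{lemma}\label{l:shape}
(i) Let $m\le n<2m$, and let $\hat\theta_n$ maximize $\ell_n$. Then $|\hat\theta_n-\theta_*|\le Z/(\kappa\sqrt m)$. If $\zeta\in\Theta$ and $|\zeta-\hat\theta_n|\le1/(Z\sqrt m)$, then for all $\theta\in\Theta$,
\begin{align*}
\ell_n(\zeta)-\ell_n(\theta)\ge\frac{\kappa m|\theta-\zeta|^2}{4Z^2}-C.
\end{align*}

(ii) For $m/2\le n<2m$ and $p\ge1$, we have $\int(\sqrt m\,|\theta-\theta_*|)^p\,\Pi_n(d\theta)\le CZ^p$.
\end{lemma}

\begin{proof}
Write $u=\sqrt m\,|\theta-\theta_*|$. By (\ref{e:l}) and the definition of $Z$, for $n<2m$,
\begin{align}\label{e:shape}
\ell_n(\theta)-\ell_n(\theta_*)\le-\frac{\kappa n}mu^2+Zu,\qquad|\nabla\ell_n(\theta)|\le\sqrt m\,(2u/\kappa+Z).
\end{align}

(i) The first inequality, at $\theta=\hat\theta_n$, gives the bound on $\hat\theta_n$. Hence $u\le CZ$ on the segment from $\hat\theta_n$ to $\zeta$, and the second inequality gives $\ell_n(\zeta)\ge\ell_n(\hat\theta_n)-C$. For arbitrary $\theta$,
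\begin{align*}
\ell_n(\hat\theta_n)-\ell_n(\theta)\ge\ell_n(\theta_*)-\ell_n(\theta)\ge\frac\kappa2u^2-\frac{Z^2}{2\kappa}\ge\frac\kappa4m|\theta-\zeta|^2-CZ^2.
\end{align*}
The left side is non-negative and $Z\ge1$. So the inequality remains true when the right side is divided by $Z^2$.

(ii) By the second inequality in (\ref{e:shape}), $\ell_n(\theta)-\ell_n(\theta_*)\ge-C$ when $u\le1/Z$. Thus $\int\varpi(\theta)e^{\ell_n(\theta)-\ell_n(\theta_*)}d\theta\ge c(Z\sqrt m)^{-d}$. On the set $u\ge4Z/\kappa$, the first inequality now bounds the posterior density by $Cm^{d/2}Z^de^{-\kappa u^2/4}\le Cm^{d/2}u^de^{-\kappa u^2/4}$. This set contributes at most $C$ to the moment, and its complement contributes at most $(4Z/\kappa)^p$.
\end{proof}

\begin{proposition}\label{p:I}
Let $I=\max_{m\le n<2m}I_n$ and $Z^\circ=Z+\sqrt m\,|\theta^\circ-\theta_*|$. Then $\|I\|_p\le C(Z^\circ)^{8d}$ for every $p\ge1$.
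\end{proposition}

\begin{proof}
Partition $\Theta$ into cubes of side $1/\lceil Z\sqrt{dm}\,\rceil$. Each has diameter at most $1/(Z\sqrt m)$. Choose a maximizer $\hat\theta_n$ for each $n$ in the epoch. By Lemma \ref{l:shape}(i), at most $CZ^{2d}$ cubes contain one of these points. Let $V$ be such a cube, and suppose that $\zeta_N\in V$ and ${\cal G}_N$ occurs.

Take $N\ge N_1=C_1Z^8$, with the constant $C_1$ large. Then $P({\cal G}_N\,|\,\zeta_N)\ge1/2$, and the coefficient $CN^{-1/4}$ in Lemma \ref{l:acc} is at most $\kappa/(8Z^2)$. For every $n$ with $\hat\theta_n\in V$, Lemmas \ref{l:acc} and \ref{l:shape}(i) give
\begin{align*}
b_{n'}\ge\inf_{u\ge0}\Big\{\frac{\kappa u^2}{8Z^2}-(d+1)\log(1+u)\Big\}-C\ge-(d+1)\log Z-C,
\end{align*}
where we used $1+u\le Z(1+u/Z)$. If in addition $U_N\le cZ^{-(d+1)}$, map $N$ is certified at all these times.

The cube $V$ has volume at least $c(Z\sqrt m)^{-d}$, and $Q\ge cm^{d/2}(Z^\circ)^{-(d+1)}$ on it. So the three conditions on $\zeta_N$, ${\cal G}_N$ and $U_N$ hold together with probability at least $c(Z^\circ)^{-(3d+2)}$, independently over $N\ge N_1$. The waiting time beyond $N_1$ for the first such $N$ has $L^p$ norm at most $C(Z^\circ)^{3d+2}$. Summing over the cubes $V$, we get $\|I\|_p\le CZ^8+C(Z^\circ)^{5d+2}\le C(Z^\circ)^{8d}$.
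\end{proof}

\begin{lemma}\label{l:cost}
Consider the following tasks for map $N$, over the whole epoch: generating the seeds, deciding at each time whether the map is certified, running $\Path(\zeta_N)$, and updating $F_{N,n}(\theta)$ at any one point $\theta$. Their total cost, including the processing of past observations, is bounded by a random variable $W_N$ which does not depend on $\theta$ and satisfies $\|W_N\|_2\le CmN^{d+2}$.
\end{lemma}

\begin{proof}
We may condition on $\zeta_N=\zeta\in\Theta$. The seeds and the sum $F_{N,n}(\theta)$ cost at most $CNS_{2m-1}$, and $\|S_{2m-1}\|_2\le Cm$. The trajectory is covered by Proposition \ref{p:path}.

To maintain all the $G_{n,D}$, store the vector $\sum g(\zeta,\xi_{k,j})$ and the matrix $\sum(j/N)\nabla^2\Lambda(\zeta,\omega(\zeta,\xi_{k,j}))$. They determine the value that $G_{n,D}$ would have if $D$ were quiet for every seed. For each cell, store also the correction to this value and the number $R_{n,D}$. A seed $\xi$ changes these entries only in the cells which are not quiet for it. These cells satisfy $r_D\ge\rho/N$, where $\rho=\rho(\zeta,\xi)$, so there are at most $CN^d(1+\log(N/\rho))$ of them. Each needs $O(T(\xi))$ operations. By Proposition \ref{p:record}(iv),
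\begin{align*}
E\big(\log^2\rho\,\big|\,T\big)=\int_0^\infty2s\,P(\rho<e^{-s}|\,T)\,ds\le4KT.
\end{align*}
So the work per seed has $L^2$ norm at most $CN^{d+1}$. There are fewer than $2mN$ seeds.

Finally, there are at most $CN^d\log(2m)$ cells. Initializing them, or computing $b_n$, takes $O(1)$ operations per cell, since the inner minimum in (\ref{e:b}) is that of an affine function over a box. The number of checkpoints is at most $1+KNS_{2m-1}/\sqrt m$. The $L^2$ norm of this part of the cost is at most $CN^{d+1}\sqrt m\log(2m)\le CmN^{d+1}$.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t1}]
The function $l(\theta)=-|\theta|^2/2$ satisfies (\ref{e:l}) with $\theta_*=0$ and $\kappa=1/2$. So Proposition \ref{p:I} shows that $I_n<\infty$ almost surely, for any $\boldsymbol y$ and $\theta^\circ$.

Condition on $\theta^\circ$, and let $\vartheta$ have distribution $\Pi_n(d\theta)$ and be independent of the maps. By Lemma \ref{l:inv} and the independence of the maps, $\Phi_{1,n}\circ\cdots\circ\Phi_{N,n}(\vartheta)$ has distribution $\Pi_n(d\theta)$ for every $N$. By Lemma \ref{l:sound}, it equals $\theta_n$ on the event $N\ge I_n$. Letting $N\to\infty$ shows that $\theta_n$ has distribution $\Pi_n(d\theta)$.

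The choice of the proposal does not involve the random numbers used by $\Path$. Conditionally on the maps, Proposition \ref{p:path} therefore shows that $x^n_{0:n}$ has distribution $\Pi_n(dx_{0:n}|\theta_n)$.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t2}]
The epoch creates $I$ maps, and each of them is evaluated at no more than $I$ points. By Lemma \ref{l:cost}, the cost of the epoch is at most
\begin{align*}
CI\sum_{N\le I}(m+W_N)\le CI^{d+5}\sum_{N\ge1}N^{-(d+4)}(m+W_N).
\end{align*}
By the Cauchy--Schwarz inequality and Proposition \ref{p:I}, its expectation given $\theta^\circ$ is at most $Cm(Z^\circ)^{8d(d+5)}$. For $m\ge2$, Theorem \ref{t1} shows that $\theta^\circ$ has distribution $\Pi_{m-1}(d\theta)$. Hence $E(Z^\circ)^p\le CZ^p$ by Lemma \ref{l:shape}(ii). For $m=1$, this bound is trivial. The first claim follows.

For the second claim, take $l(\theta)=-|\theta|^2/2$. Proposition \ref{p:record}(ii) gives $Z_m\le C\sqrt m$ for every $\boldsymbol y$, and it remains to sum over the epochs with $m\le n$.
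\end{proof}

\section{Proof of Theorems \ref{t3} and \ref{t5}}\label{s:erg}

Let $h(\theta;z_{1:k})$ denote the function $h_k(\theta)$ computed from observations $z_{1:k}$. The first lemma is a weak form of the forgetting of filter derivatives in \cite[Theorem 2.2]{td1}. In our setting, it can be read off from the representation (\ref{e:rep}).

\begin{lemma}\label{l:forget}
If the last $i\ge1$ entries of $z_{1:k}$ and $z'_{1:k'}$ coincide, then $\|h(\cdot;z_{1:k})-h(\cdot;z'_{1:k'})\|_{C^3}\le Ci^{-2}$.
\end{lemma}

\begin{proof}
Each nested call to $\Filter$ moves back $L+1$ time units. So a trial at time $k$ whose skeleton has size $T$ involves only times greater than $k-(L+1)T$. If $(L+1)T\le i$, the trial uses only the last $i$ observations and never reaches the case $t\le L$ of $\Filter$. After a shift of the time indices, such skeletons have the same probabilities and make the same contribution to (\ref{e:rep}) for both sequences. The other skeletons contribute at most $CE(T^3;(L+1)T>i)\le Ci^{-2}$ in the $C^3$ norm, by Proposition \ref{p:filter}. Both functions $e^h$ are bounded in $C^3$ and bounded below by $2\varepsilon$, so the estimate passes to their logarithms.
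\end{proof}

From now on, the observations are random, and the constants may also depend on $K_1$ and $\delta$.

\begin{lemma}\label{l:mom}
Under Assumption \ref{a3}, $E\ell_n/n$ converges in $C^3(\Theta)$ to a function $l$. For all $p\ge1$ and $m\ge1$,
\begin{align*}
\Big\|\max_{n<2m}\|\ell_n-nl\|_{C^2}\Big\|_p\le C\sqrt m .
\end{align*}
\end{lemma}

\begin{proof}
Let $l_k(\theta)$ be the mean of $h(\theta;Y_{1:k})$ when $X_0$ has the invariant distribution $\bar\pi$. By stationarity and Lemma \ref{l:forget}, $\|l_k-l_{k'}\|_{C^3}\le Ck^{-2}$ for $k'\ge k$. So $l_k$ has a limit $l$ in $C^3$, and $\|l_k-l\|_{C^3}\le Ck^{-2}$.

Return to an arbitrary distribution of $X_0$. Fix $\theta$ and a multi-index $\boldsymbol\alpha$ of order at most three. Put $f_k=\partial^{\boldsymbol\alpha}(h_k-l)(\theta)$ and ${\cal F}_k=\sigma(X_{0:k},Y_{0:k})$. We claim that
\begin{align}\label{e:mix}
|E(f_k|{\cal F}_{k-j})|\le C(1+j)^{-2},\qquad0\le j\le k.
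\end{align}
For $j\le1$, this holds because $f_k$ is bounded. For $j\ge2$, let $i=\lfloor j/2\rfloor$. By Lemma \ref{l:forget}, replacing $h_k$ by $h(\cdot;Y_{k-i+1:k})$ causes an error of at most $Ci^{-2}$. The conditional distribution of $Y_{k-i+1:k}$ given ${\cal F}_{k-j}$ is within $K_1\delta^{j-i}$ of the stationary one in total variation. Together with the bound on $l_i-l$, this proves (\ref{e:mix}). The case $j=k$ shows that $E\ell_n/n\to l$ in $C^3$.

Now write
\begin{align*}
f_k=E(f_k|{\cal F}_0)+\sum_{j=0}^{k-1}\big(E(f_k|{\cal F}_{k-j})-E(f_k|{\cal F}_{k-j-1})\big).
\end{align*}
For fixed $j$, the differences indexed by $k>j$ are martingale differences bounded by $C(1+j)^{-2}$. Apply the inequalities of Doob and Burkholder for each $j$ and sum over $j$. This gives $\|\max_{n<2m}|\sum_{k\le n}f_k|\,\|_p\le C\sqrt m$ for $p\ge2$, uniformly in $\theta$ and $\boldsymbol\alpha$. For $p>d$, Morrey's inequality states that
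\begin{align*}
\|f\|_{C^2}^p\le C\sum_{\boldsymbol\alpha}\int_\Theta|\partial^{\boldsymbol\alpha}f|^pd\theta,
\end{align*}
where the sum is over multi-indices of order at most three. Applying it to $f=\ell_n-nl$ proves the lemma for large $p$, and hence for all $p$.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t3}]
By Assumption \ref{a4}, the smoothness of $l$ and the compactness of $\Theta$, condition (\ref{e:l}) holds for some $\kappa$. By Lemma \ref{l:mom}, $\sup_mEZ_m^p<\infty$ for every $p$. Theorem \ref{t2}, applied conditionally on the observations, then bounds the expected cost of the epoch starting at $m$ by $Cm$. The sum over the powers of two $m\le n$ is at most $2Cn$.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t5}]
(i) By Theorem \ref{t1} and Lemmas \ref{l:shape}(ii) and \ref{l:mom}, each copy satisfies $E|\theta_n-\theta_*|^p\le Cn^{-p/2}$. So does the average. Almost sure convergence follows from the case $p=4$ and the Borel--Cantelli lemma.

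(ii) By Lemma \ref{l:mom} and the Borel--Cantelli lemma, $\ell_n/n\to l$ in $C^2$ almost surely. Fix an observation sequence with this property. Then $\hat\theta_n\to\theta_*$, and $\nabla\ell_n(\hat\theta_n)=0$ for large $n$. By Taylor's formula,
\begin{align*}
\ell_n(\hat\theta_n+u/\sqrt n)-\ell_n(\hat\theta_n)\to-\tfrac12u^THu
\end{align*}
for each $u\in\mathbb R^d$. For large $n$, the function $\ell_n/n$ is uniformly strongly concave on a fixed ball around $\theta_*$, and outside this ball it stays below its maximum by a positive constant. As $\Theta$ is bounded, the left side above is at most $-c'|u|^2$ for some $c'>0$, wherever it is defined. By dominated convergence, the posterior distribution of $\sqrt n(\theta-\hat\theta_n)$ converges in total variation to ${\cal N}(0,H^{-1})$. The $M$ outputs are conditionally independent posterior draws, which gives the claim.
\end{proof}

\section{Proof of Theorem \ref{t4} and Corollary \ref{c1}}\label{s:last}

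\begin{proof}[\rm\bf Proof of Theorem \ref{t4}]
Let ${\cal X}=[0,1]$ and ${\cal Y}=\{0,1\}$. Let $\lambda$, $\mu$ and $\nu(\cdot|y)$ be Lebesgue measure, and let $\varpi\equiv1$ and $p_\theta\equiv1$. For a measurable function $s:{\cal X}\to\{-1,1\}$, put
\begin{align*}
q_\theta(1|x)=1-q_\theta(0|x)=\frac12+\frac{\theta s(x)}4 .
\end{align*}
Assumptions \ref{a1} and \ref{a2} hold with $w_\theta=2q_\theta/3$ and the stated constants. If all observations equal $1$, the posterior density is proportional to $(1+\theta\bar s/2)^n$, where $\bar s=\int s\,d\mu$.

Let $\tau=20/n\le1/2$. Compare the density at $\theta$ and at $\theta+1/2$, for $\theta\le1/2$. If $\bar s=\tau$, the second value is at least $(1+4/n)^n\ge5$ times the first. If $\bar s=-\tau$, the first is at least $(1+5/n)^n\ge6$ times the second. So $\Pi_n([1/2,1])$ is at least $5/6$ in the first case and at most $1/6$ in the second.

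Divide ${\cal X}$ into $B$ equal intervals. Under $P_\pm$, let $s$ be constant on each interval, with independent values of mean $\pm\tau$. For large $B$, the law of large numbers shows that the algorithm outputs a point of $[1/2,1]$ with probability at least $3/4$ under $P_+$ and at most $1/4$ under $P_-$. By Pinsker's inequality, the relative entropy between the two distributions of the output is at least $1/2$.

An evaluation reveals at most one new value of $s$. The relative entropy between the two distributions of such a value is $\tau\log\frac{1+\tau}{1-\tau}\le4\tau^2$. By the chain rule, the relative entropy between the two distributions of the whole execution is at most $4\tau^2$ times the expected number of evaluations under $P_+$. This expected number is therefore at least $1/(8\tau^2)=n^2/3200$. The same bound then holds for at least one function $s$.
\end{proof}

\begin{proof}[\rm\bf Proof of Corollary \ref{c1}]
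Let $\mu$ be Lebesgue measure and $\nu(dx|y)\propto t(x)t(y-x)dx$. By Assumption \ref{a5}, the function
\begin{align*}
1+\beta^{-1}|B_\theta^{-1}(x)(z-A_\theta(x))|^2
\end{align*}
lies between two positive multiples of $1+|z|^2$. Its $\theta$-derivatives up to order three are bounded by a multiple of $1+|z|^2$. Hence $\log(p_\theta(x'|x)/t(x'))$ and its $\theta$-derivatives up to order three are bounded. The same argument, with $z=y-x'$, applies to $\log(q_\theta(y|x')/t(y-x'))$. So Assumptions \ref{a1} and \ref{a2} hold with $w_\theta$ equal to a constant multiple of the product of the two ratios.

To sample from $\nu(\cdot|y)$, propose $x$ from the density $(t(x)+t(y-x))/2$ and accept it with probability
\begin{align*}
\frac{t(x)\,t(y-x)}{(t(x)+t(y-x))\,t(y/2)} .
\end{align*}
This is at most one, because $\max\{|x|,|y-x|\}\ge|y|/2$. The acceptance rate is $\int t(x)t(y-x)dx/(2t(y/2))$. Restricting the integral to $|x|\le1$ shows that this rate is bounded away from zero, uniformly in $y$. The number of proposals is independent of the accepted value. Thus the expected cost of the algorithm is multiplied by at most a constant.
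\end{proof}

\end{document}
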